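\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{pro}[Theo]{Proposition}
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\newtheorem{exem}[Theo]{Example}
\newtheorem{nota}[Theo]{Notation}
\newtheorem{hyp}[Theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[Theo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\KK}{\mathscr K}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

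\title{Stationary phase for $p$-adic linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral radii of convergence of the Fourier transform of any
holonomic module over the $p$-adic affine line, at every point of the Berkovich
line. We construct the local Fourier transforms over annuli and Robba rings, and
we prove the $p$-adic principle of stationary phase, with no Frobenius
structure, no condition on the exponents and no bound on the slopes at infinity.
\end{abstract}

\section{Introduction}

The Fourier transform is a global operation, but the local structure of a
Fourier transform can be computed from local data. For $\ell$-adic sheaves this
is the \emph{principle of stationary phase} of G.~Laumon \cite{Lau}, which rests
on three functors, the local Fourier transforms. For the \emph{formal} structure
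of differential equations, the analogous theory is due to B.~Malgrange
\cite{Mal}, S.~Bloch and H.~Esnault \cite{BE}, R.~Garc\'ia L\'opez \cite{GL} and
D.~Arinkin \cite{Ari}. L.~Ramero \cite{Ram} has treated \'etale sheaves on the
$p$-adic line.

For a $p$-adic differential equation, the role of wild ramification is played by
the \emph{radii of convergence} of the solutions and by the $p$-adic slopes that
they define \cite{CM,Ked}. The formal structure does not determine these
invariants, and they are hard to compute. The small radii are given by a Newton
polygon \cite{You,CD}. For the others there is a formula in rank one \cite{Chr},
and an algorithm which terminates in the non-solvable case \cite{Pul13}.

The problem of $p$-adic stationary phase is to describe the radii of a Fourier
transform, and its structure over the Robba ring, in terms of the original
equation. The following cases were known. Estimates for the smallest radius
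occur in the theory of $E$-operators \cite{And,MR}. Garc\'ia L\'opez
\cite[\S3]{GL} related the $p$-adic Fourier transform to a microlocalization in
some cases. R.~Crew \cite{Cre} defined a local transform by means of the
canonical extension and of the global transform of C.~Noot-Huyghe \cite{NH}. The
strongest result is that of T.~Abe and A.~Marmora \cite[\S4]{AM}, who proved the
stationary phase formula for arithmetic $\mathscr D$-modules \emph{with a
Frobenius structure and with slopes at most $1$ at infinity}. As they point out,
their local transform is not completely local, since it uses the canonical
extension. Here we solve the problem for all holonomic modules over the Weyl
algebra.

Let $k$ be an algebraically closed and spherically complete field of
characteristic $0$ and residual characteristic $p>0$, and let
$\omega=|p|^{1/(p-1)}$. Let $M$ be a holonomic module of generic rank $n$ over
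$W=k\langle S,\partial\rangle$. Its Fourier transform $\hM$ is the same vector
space, on which the dual coordinate $T$ acts by $\partial$ and $\partial_T$ acts
by $-S$. We denote by $x_{a,r}$ the Berkovich point attached to the disk
$|S-a|\le r$.

\begin{exem}
Let $p=2$ and $|2|=1/2$, so that $\omega=1/2$. The Fourier transform of
$f'=S^3f$ is $g'''+Tg=0$. Its Taylor solutions beginning with $1$, $T$ and $T^2$
have radii $2^{-1}$, $2^{-3/4}$ and $2^{-1}$. Yet the Newton polygon of
$\partial_T^3+T$ has a single slope at each point $x_{0,s}$. So the obvious
symmetry between the Newton polygons of an operator and of its transform does
not account for the radii (cf.\ Example~\ref{airy}).
\end{exem}

For $a,b\in k$ and $r>0$, let $R_1(a,r;b)\le\dots\le R_n(a,r;b)\le r$ be the
spectral radii of convergence of $(M,\partial-b)$ at $x_{a,r}$. Let $\mu_c(M)$
be the multiplicity of the cotangent fibre at $c\in k$ in the characteristic
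cycle of $M$. We set
\begin{equation}\label{Phi}
\Phi_M(a,r;b,s)=\prod_{c\in k}\max(r,|a-c|)^{\mu_c(M)}\;
\prod_{i=1}^n\max\Big(s,\frac{\omega}{R_i(a,r;b)}\Big).
\end{equation}
Our first result is a reciprocity law.

\begin{Theo}\label{A}
There is a constant $C>0$, depending only on $M$, such that
\[\Phi_M(a,r;b,s)=C\,\Phi_{\hM}(b,s;-a,r)
\qquad\text{for all $a,b\in k$ and $rs\ge\omega$.}\]
In particular, for $rs\geq\omega$, the number of spectral radii of $\hM$ at
$x_{b,s}$ which are at least $\omega/r$ is the right derivative of
$\log\Phi_M(0,r;b,s)$ with respect to $\log r$.
\end{Theo}

This gives all the spectral radii of $\hM$, the solvable ones included. The
range $rs\ge1$ follows from the Newton polygon; the content of the theorem is
the range $\omega\le rs<1$.

We now pass from the radii to the modules. Let $\cR_\rho^-$ (resp.\ $\cR_\rho^+$)
be the Robba ring of germs of analytic functions on the annuli of radii
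$(\rho-\eps,\rho)$ (resp.\ $(\rho,\rho+\eps)$). On the side of $T$ the relevant
radius is $\omega$. It becomes $1$, as in \cite{NH,AM}, if $T$ is divided by
Dwork's $\pi$.

\begin{Theo}\label{B}
Let $(V,\nabla)$ be a solvable differential module of rank $n$ and pure slope
$\beta$ over a ring of the first column below. The rule $T=\nabla$,
$\partial_T=-S$ makes the vector space $V$ a solvable differential module
$\cF(V)$ as in the last three columns. In each row, $\cF$ is an equivalence of
categories.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||c|c|c|}
\hline
ring of $V$ & slope & ring of $\cF(V)$ & slope & rank\\ \hline
$\cR_1^-$ & $\beta>0$ & $\cR_\omega^+$ & $\beta/(1+\beta)$ & $(1+\beta)n$\\ \hline
$\cR_1^+$ & $0<\beta<1$ & $\cR_\omega^-$ & $\beta/(1-\beta)$ & $(1-\beta)n$\\ \hline
$\cR_1^+$ & $\beta>1$ & $\cR_\omega^+$ & $\beta/(\beta-1)$ & $(\beta-1)n$\\ \hline
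\end{tabular}
\end{center}
\end{Theo}

Let $M_\infty$ and $\hM_\infty$ be the solvable parts of $\cR_1^+\otimes_{k[S]}M$
and $\cR_\omega^+\otimes_{k[T]}\hM$. For $|a|\le1$, let $M_a$ be the solvable part
of $M$ over the ring $\cR_1^-$ in the coordinate $S-a$. Superscripts indicate
conditions on the slopes, and $V(a)$ stands for $(V,\nabla+a)$. The principle of
stationary phase takes the following form.

\begin{Theo}\label{C}
For every holonomic $W$-module $M$ there is a canonical decomposition
\[\hM_\infty\simeq\cF(M_\infty^{>1})\oplus\bigoplus_a\Psi_a(-a),\]
where $a$ runs over a set of representatives of the residue field of $k$, and
the $\Psi_a$ are solvable modules with slopes $<1$, almost all zero. Moreover:
\begin{itemize}
\item[i)] $\Psi_a$ depends only on the restriction of $M$ to the open disk
$|S-a|<1$;
\item[ii)] $\Psi_a^{>0}\simeq\cF(M_a^{>0})$;
\item[iii)] $\rk\Psi_a=\sum_{|c-a|<1}\mu_c(M)-\sum_i\partial^-\log R_i(a,r;0)$,
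where $i$ runs over the indices with $R_i(a,1;0)<1$ and $\partial^-$ is the left
derivative with respect to $\log r$ at $r=1$.
\end{itemize}
\end{Theo}

The last sum is empty when $M$ is solvable at $x_{0,1}$. Liouville exponents are
allowed in all three theorems. Since Frobenius structures play no role, we do
not discuss compatibility with them, which is an important part of \cite{AM}.

Section~\ref{s2} collects the facts that we need on radii. In Section~\ref{s3}
we prove Theorem~\ref{A} by showing that both sides are the absolute value of
one Dieudonn\'e determinant. This determinant is an analogue of the
$p$-determinant of operators in characteristic $p$ (cf.\ \cite{KO}). In
Section~\ref{s4} we construct the local transform over an annulus. The spectrum
of $\nabla$ in the sense of Berkovich is then another annulus, and $V$ is a
vector bundle over it. Section~\ref{s5} contains the proofs of
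Theorems~\ref{B} and~\ref{C}. The idea of keeping the underlying topological
vector space and of deducing stationary phase by adjunction is due, in the
formal case, to Arinkin \cite{Ari} (see also \cite{BE}). The last section gives
applications to middle convolution and to hypergeometric equations.

\section{Definitions and notations}\label{s2}

\begin{hyp}
Throughout, $k$ is as in the introduction and $k^\circ=\{a\in k:|a|\le1\}$. This
is no restriction for the computation of radii: they are invariant under
extension of scalars, and every point of positive radius becomes a point
$x_{a,r}$ over a suitable such field.
\end{hyp}

All norms are ultrametric. A \emph{similitude of ratio $t$} of a $k$-Banach space
is a linear bijection $f$ with $|f(v)|=t|v|$ for all $v$. If $\|g\|<t$, then
$f+g$ is again a similitude of ratio $t$.

\subsection{Spectral radii}

Let $F_r=\mathscr H(x_{0,r})$ be the completion of $k(S)$ for the Gauss norm
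$|.|_r$. We have $|f^{(j)}|_r\le|j!|r^{-j}|f|_r$ and $\lim|j!|^{1/j}=\omega$. A
differential module $(V,\nabla)$ is always finite and free, and the derivation
is the one with respect to the coordinate.

\begin{defi}
Let $V$ be a differential module of rank $n$ over $F_r$. Its \emph{spectral
norms} $\sigma_1\ge\dots\ge\sigma_n\ge\omega/r$ are the numbers
$\lim\|\nabla^m\|^{1/m}$ computed on the Jordan--H\"older factors of $V$, each
repeated as many times as the rank of the factor. Its \emph{spectral radii} are
the $R_i=\omega/\sigma_i$, and $R_i$ is \emph{solvable} if $R_i=r$. We say that
$V$ is \emph{pure of norm $\sigma$} if all the $\sigma_i$ equal $\sigma$.
\end{defi}

The $R_i$ are the radii of convergence, truncated at $r$, of an optimal basis of
solutions at a generic point \cite[Theorem 11.9.2]{Ked}. For example $(F_r,d/dS+a)$
has norm $\max(|a|,\omega/r)$. There is no nonzero morphism between pure modules
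of different norms.

\begin{nota}
For $v\ge\omega$ we set $\eta(v)=|p|^{-1}\min(v,v^p)$. This function is
increasing and fixes $\omega$, and its iterates $\eta^h(v)$ tend to infinity if
$v>\omega$. For $q=p^h$ we denote by $\varphi^h_*V$ the space $V$, seen as a
differential module over the closure $F'\simeq F_{r^q}$ of $k(S')$, where
$S'=S^q$, with connection $(qS^{q-1})^{-1}\nabla$.
\end{nota}

\begin{Theo}\label{field}
Let $V$ be a differential module over $F_r$.
\begin{itemize}
\item[a)] $V$ is a direct sum of pure modules, and $\lim\|\nabla^m\|^{1/m}=\sigma_1$.
\item[b)] If $V$ is defined by $P=\sum_{i=0}^nf_i\partial^i$, $f_n\neq0$, then
$\max_i|f_i|_rs^i=|f_n|_r\prod_i\max(s,\sigma_i)$ for $s\ge1/r$.
\item[c)] If $V$ and $V'$ are pure of norms $\sigma$ and $\sigma'$, the spectral
norms of $V\otimes V'$ are at most $\max(\sigma,\sigma')$, with equality if
$\sigma\ne\sigma'$.
\item[d)] Let $\sigma'_j$ be the spectral norms of $\varphi_*V$. The multiset of
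the $r^p\sigma'_j$ is obtained from that of the $v=r\sigma_i$ by replacing each
$v$ by one copy of $\eta(v)$ and $p-1$ copies of $\eta(\max(v,1))$.
\end{itemize}
\end{Theo}

\begin{proof}
In \cite{Ked}, see Theorem 10.6.2 and Lemma 6.2.8 for a), Corollary 6.5.4 for
b), Lemma 6.2.8 and Corollary 6.2.9 for c), and Theorem 10.5.1 for d).
\end{proof}

\begin{lem}\label{growth}
Let $\sigma>\omega/r$. The vectors $v\in V$ such that $\sigma^{-m}|\nabla^mv|$ is
bounded for $m\ge0$ form a differential submodule, whose spectral norms are at
most $\sigma$.
\end{lem}

\begin{proof}
We have $|\nabla^m(fv)|\le\max_j|j!|r^{-j}|f|_r|\nabla^{m-j}v|$, and
$|j!|(r\sigma)^{-j}$ is bounded. This gives stability under $F_r$. Applied to a
basis of the submodule, it gives the last assertion.
\end{proof}

\subsection{Annuli and Robba rings}\label{robba}

For an interval $I\subset\RR_{>0}$, let $A_I$ be the ring of analytic functions
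on the annulus $|S|\in I$. It is complete for the norms $|.|_r$, $r\in I$. If $I$
is compact, its topology is given by the two extreme norms, it is a principal
ideal domain, and every finitely generated $A_I$-module with a connection is free
\cite[Propositions 8.3.2 and 9.1.2]{Ked}. If $I$ is open, every vector bundle on
the annulus is free, because $k$ is spherically complete \cite{Laz}.

For a differential module $V$ over $A_I$ we write $V_r=F_r\otimes V$ and
$V_{I'}=A_{I'}\otimes V$, and $\sigma_i(r)$ for the spectral norms of $V_r$. A
\emph{monomial} is a function $\lambda(r)=cr^\alpha$ with $c>0$ and
$\alpha\in\RR$. We say that $V$ is \emph{pure of norm $\lambda$} if each $V_r$ is
pure of norm $\lambda(r)$.

\begin{Theo}\label{annulus}
Let $I$ be open and let $V$ be a differential module over $A_I$.
\begin{itemize}
\item[a)] The function $\sum_i\log\sigma_i(r)$ is convex in $\log r$.
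\item[b)] If the $\sigma_i$ are monomials, any two of which are either equal or
everywhere different on $I$, then $V$ is a direct sum of pure modules.
\item[c)] For a differential module over $k(S)$, the $\log\sigma_i(r)$ are
continuous and piecewise affine in $\log r$ on each compact interval of $\RR_{>0}$.
\end{itemize}
\end{Theo}

\begin{proof}
See \cite[Theorems 11.3.2 and 12.4.2]{Ked} for a) and b), and the main theorem of
\cite{Pul15} for c).
\end{proof}

Let $\cR=\cR_\rho^\pm$. Differential modules over $\cR$, and their morphisms, are
germs of modules and morphisms over annuli. A module is \emph{solvable of pure
slope $\beta\ge0$} if, near $\rho$, it is pure of norm
\begin{equation}\label{slope}
\lambda(r)=\frac{\omega}{r}\exp\big(\beta\,|\log(r/\rho)|\big).
\end{equation}
A \emph{solvable} module is a finite direct sum of such modules; this agrees with
the usual definition by \cite{CM}.

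Let $M$ be a holonomic $W$-module. It becomes finite free after inverting a
nonzero polynomial, and such a polynomial is a unit of $\cR$. Hence
$\cR\otimes_{k[S]}M$ is a differential module. By Theorem~\ref{annulus} it is the
direct sum of its \emph{pure components}, indexed by distinct monomials. The sum
of the solvable ones is its \emph{solvable part}. If $N$ is the component of norm
$\lambda$, then for every module $U$ over $\cR$ which is pure of norm $\lambda$,
\begin{equation}\label{adj}
\Hom(N,U)=\Hom(\cR\otimes_{k[S]}M,U)=\Hom_W(M,U).
\end{equation}

\section{Differential operators and determinant}\label{s3}

\subsection{A determinant on the Weyl skew field}

Let $\KK$ be the skew field of fractions of $W$ and let $\theta=S\partial$, so
that $Sf(\theta)S^{-1}=f(\theta-1)$. For $q=p^h$ let $\KK_q\subset\KK$ be the skew
field of fractions of $\bigoplus_{i\in\ZZ}k(\theta)S^{qi}$. We have
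\[\KK=\bigoplus_{j=0}^{q-1}\KK_qS^j .\]
Indeed, the summands lie in different eigenspaces of the automorphism
$S\mapsto\zeta S$, $\theta\mapsto\theta$, where $\zeta$ is a primitive $q$-th root
of unity. Their sum is a subring of finite dimension over $\KK_q$, hence a skew
field, and it contains $W$.

Let $r>0$ and $t\ge|q|$. The translation by $q$ is an isometry for the Gauss norm
$|.|_t$ of $k(\theta)$. By the usual proof of Gauss's lemma,
\[\Big|\sum_if_i(\theta)S^{qi}\Big|_{r,t}=\max_i|f_i|_t\,r^{qi}\]
is therefore multiplicative, and it extends to an absolute value of $\KK_q$. Set
$S'=S^q$, $\partial'=d/dS'$ and $s'=t/(|q|r^q)$. The polynomials
$S'^i\partial'^i=\prod_{l=0}^{i-1}(\theta/q-l)$ form an orthogonal basis of
$k[\theta]$, with norms $(t/|q|)^i$. Clearing denominators, we deduce
\begin{equation}\label{gauss}
\Big|\sum_ig_i\partial'^i\Big|_{r,t}=\max_i|g_i|_r\,s'^i\qquad(g_i\in k(S')).
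\end{equation}

Composing the Dieudonn\'e determinant \cite{Die} with $|.|_{r,t}$ gives a
homomorphism $|\det|:\mathrm{GL}_q(\KK_q)\to\RR_{>0}$. On a triangular matrix it
is the product of the absolute values of the diagonal entries.

\begin{defi}
For $P\in\KK^*$ we set $\Delta_{r,t}(P)=|\det A|^{1/q}$, where $A$ is the matrix
of the right multiplication by $P$ on the left $\KK_q$-vector space $\KK$. This
does not depend on the basis, and $\Delta_{r,t}:\KK^*\to\RR_{>0}$ is a
homomorphism.

We say that $(q,t)$ is \emph{adapted} to a real number $u>\omega$ if $q=p^h$,
$\eta^h(u)\ge1$ and $t=|q|\eta^h(u)$. Such a pair always exists.
\end{defi}

\begin{lem}\label{frob}
For a differential module $V$ of rank $n$ over $F_r$ and $u\ge\omega$, set
$N_V(u)=\prod_i\max(u,r\sigma_i)$. Then, with $q=p^h$,
\[N_{\varphi^h_*V}(\eta^h(u))=\big(|q|^{-n}N_V(u)\big)^q .\]
\end{lem}

\begin{proof}
By induction we may take $h=1$. By Theorem~\ref{field}~d), a factor
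$w=\max(u,r\sigma_i)$ of $N_V(u)$ contributes $\eta(w)\eta(\max(w,1))^{p-1}$ to the
left-hand side. This equals $|p|^{-p}w^p$ both for $w\le1$ and for $w\ge1$.
\end{proof}

\begin{pro}\label{det}
Let $P=\sum_{i=0}^nf_i\partial^i$ with $f_i\in k(S)$ and $f_n\ne0$, and let
$\sigma_i$ be the spectral norms of the module $V$ over $F_r$ defined by $P$. If
$rs>\omega$ and $(q,t)$ is adapted to $rs$, then
\[\Delta_{r,t}(P)=|f_n|_r\prod_{i=1}^n\max(s,\sigma_i).\]
\end{pro}

\begin{proof}
We use the basis $1,S,\dots,S^{q-1}$. For $f\in k(S)^*$ the matrix has entries in
the commutative field $k(S')$ and its determinant is $\prod_{\zeta^q=1}f(\zeta S)$.
Hence $\Delta_{r,t}(f)=|f|_r$.

Write $P=f_n(qS^{q-1})^nP'$, where $P'$ is monic of order $n$ in $\partial'$. The
ring $\cD=k(S)\langle\partial'\rangle$ is a free left module over
$\cD'=k(S')\langle\partial'\rangle$ with the same basis. The matrix $A$ of $P'$ is
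$\partial'^n\,\mathrm{Id}$ plus a matrix with entries in $\cD'$ of order $<n$.
Since $\cD'$ is Euclidean, elementary row operations bring $A$ to a triangular
matrix, with diagonal entries $P_1,\dots,P_q\in\cD'$. So the $\cD'$-module
$\cD/\cD P'$ is a successive extension of the $\cD'/\cD'P_l$. After extension of
scalars to $F'$ it becomes $\varphi^h_*V$; let $\sigma'_j$ be the spectral norms
of the latter. By \eqref{gauss} and Theorem~\ref{field}~b), for every $t\ge|q|$,
\[|\det A|=\prod_l|P_l|_{r,t}=c\prod_{j=1}^{nq}\max(s',\sigma'_j),\]
with $c$ independent of $t$. For large $t$ we have $A=\partial'^n(1+B)$, where the
entries of $B$ have absolute value $<1$, and Gaussian elimination gives
$|\det A|=s'^{nq}$. Hence $c=1$.

Now take $t=|q|\eta^h(rs)$, so that $r^qs'=\eta^h(rs)$. By Lemma~\ref{frob},
$\Delta_{r,t}(P')=r^{-nq}|q|^{-n}N_V(rs)$. Therefore
$\Delta_{r,t}(P)=|f_n|_r\,r^{-n}N_V(rs)$, as claimed.
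\end{proof}

The matrix of $\theta$ is diagonal with entries $\theta-j$, and $\theta$ defines
the trivial module. So if $(q,t)$ is adapted to $u$, Proposition~\ref{det} gives
\begin{equation}\label{ut}
\prod_{j\in\ZZ/q\ZZ}\max(t,|j|)=u^q .
\end{equation}

\subsection{The reciprocity law}

Let $\iota$ be the automorphism of $W$, and of $\KK$, with $\iota(S)=-\partial$
and $\iota(\partial)=S$. Writing $S$ for $T$, the Fourier transform of $W/WP$ is
$W/W\iota(P)$.

\begin{pro}\label{sym}
If $rs>\omega$ and $(q,t)$ is adapted to $rs$, then
$\Delta_{s,t}(\iota P)=\Delta_{r,t}(P)$ for all $P\in\KK^*$.
\end{pro}

\begin{proof}
Set $\tau(z)=S\iota(z)S^{-1}$. From $S^q\partial^q=\prod_{j=0}^{q-1}(\theta-j)$ we get
\[\tau(\theta)=-\theta,\qquad\tau(S^q)=(-1)^qS^{-q}\prod_{j=1}^q(\theta-j).\]
So $\tau$ maps $k(\theta)S^{qi}$ onto $k(\theta)S^{-qi}$, and by \eqref{ut} we have
$|\tau(S^q)|_{s,t}=s^{-q}(rs)^q=r^q$. Hence $\tau$ is an isometric isomorphism from
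$(\KK_q,|.|_{r,t})$ to $(\KK_q,|.|_{s,t})$. If $A$ is the matrix of $P$ in the
basis $(S^j)$, then $\tau(A)$ is the matrix of $\tau P$ in the basis $(\tau S^j)$.
Thus $\Delta_{r,t}(P)=\Delta_{s,t}(\tau P)$. Since $\tau P$ and $\iota P$ are
conjugate, this equals $\Delta_{s,t}(\iota P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $M=W/WP$. Let $f$ and $\hat f$ be the coefficients of highest
order of $P$ and $\iota P$. Then $\mu_c(M)=\operatorname{ord}_cf$, so the first
product in \eqref{Phi} is the norm at $x_{a,r}$ of the monic polynomial
proportional to $f$, and likewise for $\hM$. Replacing $P$ by $P(S+a,\partial+b)$
replaces $\iota P$ by $(\iota P)(S+b,\partial-a)$ and does not change the leading
coefficients of $f$ and $\hat f$. So for $rs>\omega$ the identity follows from
Propositions~\ref{det} and~\ref{sym}, with $C$ the absolute value of the ratio of
these leading coefficients.

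On this open half-plane, the logarithm of the common value is uniformly Lipschitz
in $\log s$ by the left-hand expression, and in $\log r$ by the right-hand one. It
therefore extends continuously to $rs=\omega$. The left-hand side is continuous in
$s$ and the right-hand side in $r$, so both agree with this extension.

Both sides are multiplicative in exact sequences, so it remains to treat a simple
module $M=Wm$. Let $P\ne0$ be an operator of minimal order with $Pm=0$. The kernel
of $W/WP\to M$ has finite length and is $k[S]$-torsion. It is thus a successive
extension of modules $W/W(S-c)$, for which the identity is already proved.

The last assertion follows by differentiating $\log\Phi_{\hM}(b,s;0,r)$ with
respect to $\log r$.
\end{proof}

\section{The local Fourier transform}\label{s4}

We first bound the positive and negative powers of $\nabla$, so that functions of
$\nabla$ are defined. We then show that $S$ and $\nabla$ satisfy an approximate
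algebraic equation, and deduce that $V$ is finite over the ring of these
functions.

\subsection{The powers of the connection}

\begin{pro}\label{powers}
Let $V$ be a differential module over $F_r$, pure of norm $s>\omega/r$. Then
$\nabla$ is bijective, and there is $C\ge1$ such that $\|\nabla^m\|\le Cs^m$ for
all $m\in\ZZ$.
\end{pro}

The proof decomposes a Frobenius push-forward with respect to the operators
$S\nabla-j$. A decomposition of this kind is used by T.~A.~Azzouz \cite{Azz} to
compute the spectrum of $S\nabla$.

\begin{proof}
Suppose first that $s>1/r$. By the cyclic vector theorem, $V$ is defined by a monic
operator $\sum_{i\le n}f_i\partial^i$. By Theorem~\ref{field}~b), $|f_i|_r\le s^{n-i}$
and $|f_0|_r=s^n$. Take the norm for which the basis $(\partial^i)_{i<n}$ is
orthogonal, with lengths $s^i$. The companion matrix is a similitude of ratio $s$,
and the derivation of the coordinates has norm $1/r<s$. So $\nabla$ is a
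similitude of ratio $s$.

In general, choose $q=p^h$ with $\eta^h(rs)>1$, and set $\Theta=S\nabla$. For
$0\le j<q$, the operator $\nabla_j=(qS')^{-1}(\Theta-j)$ is a connection on the
$F'$-vector space $V$. Multiplication by $S^j$ is an isomorphism from
$(V,\nabla_0)=\varphi^h_*V$ to $(V,\nabla_j)$. By Theorem~\ref{field}~d), all the
spectral norms of $(V,\nabla_j)$ are therefore $>r^{-q}$. The $\nabla_j$ have the
same stable $F'$-subspaces. Applying Theorem~\ref{field}~a) to each of them in turn,
we get $V=\bigoplus_\nu V_\nu$, with $V_\nu\neq0$ and all $(V_\nu,\nabla_j)$ pure.

By the first case, $\Theta-j$ is a similitude of $V_\nu$, of some ratio
$t_{\nu,j}>|q|$, for an $F'$-norm depending on $j$. Fix an $F_r$-norm $|.|$ on $V$.
Since the $\Theta-j$ commute,
\[v\mapsto\sup_{m\in\ZZ^q}\ \prod_jt_{\nu,j}^{-m_j}\cdot\Big|\prod_j(\Theta-j)^{m_j}v\Big|\]
is a $k$-norm on $V_\nu$, equivalent to $|.|$, for which they are all similitudes.
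For this norm, $\Theta-i$ is a similitude of ratio $t_{\nu,j}$ for every integer
$i\equiv j\pmod q$. Now $\nabla^{qm}=S^{-qm}\prod_{i=0}^{qm-1}(\Theta-i)$ for $m\geq0$.
Hence $\nabla^q$ is a bijection of $V_\nu$, and there is $C\ge1$ with
\begin{equation}\label{two}
C^{-1}s_\nu^{qm}|v|\le|\nabla^{qm}v|\le Cs_\nu^{qm}|v|\qquad(v\in V_\nu,\ m\ge0),
\end{equation}
where $s_\nu^q=r^{-q}\prod_jt_{\nu,j}$. In particular $\max_\nu s_\nu=s$. If some
$s_\nu<s$, Lemma~\ref{growth} with $\max(s_\nu,\omega/r)<\sigma<s$ gives a nonzero
submodule of $V$ with spectral norms $<s$, contrary to purity. So all $s_\nu=s$,
and \eqref{two} gives the result.
\end{proof}

\begin{nota}
Let $I$ be an open interval and $\lambda(r)=cr^\alpha$ a monomial with
$r\lambda(r)>\omega$ on $I$. We denote by $\cC(I,\lambda)$ the category of
differential modules over $A_I$ which are pure of norm $\lambda$. For a nonzero
$V\in\cC(I,\lambda)$ we fix a basis $e_1,\dots,e_n$, and $|.|_r$ denotes the
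corresponding maximum norm on $V_r$.
\end{nota}

\begin{lem}\label{bij}
For $V\in\cC(I,\lambda)$, the map $\nabla:V\to V$ is bijective.
\end{lem}

\begin{proof}
It is injective by Proposition~\ref{powers}. For $v\in V$, let $E=V\oplus A_Ie$ with
$\nabla e=v$. This is an extension of the trivial module by $V$, and its spectral
norms are $\lambda(r)$ and $\omega/r<\lambda(r)$. It splits by
Theorem~\ref{annulus}~b). So $e-w$ is horizontal for some $w\in V$, that is,
$\nabla w=v$.
\end{proof}

\subsection{An approximate equation}

\begin{lem}\label{approx}
Let $V\in\cC(I,\lambda)$ be nonzero, where $\alpha=0$ is allowed, and let $r_1<r_2$
be in $I$. There is $C\ge1$ with the following property. For every $\eps\in(0,1)$
there are a power $q$ of $p$, a number $\delta\in(0,1)$, an $A_I$-linear
endomorphism $G$ of $V$, a polynomial
\[H=\sum_{i=0}^nh_iS^{\alpha qi}Y^{n-i}\in k[S^{\pm1},Y],\qquad
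h_0=1,\quad|h_i|\le c^{qi},\quad|h_n|=c^{qn},\]
and, for $r\in\{r_1,r_2\}$, an $F_r$-norm $|.|'_r$ on $V_r$ such that:
\begin{itemize}
\item[i)] $|v|_r\le|v|'_r\le C|v|_r$;
\item[ii)] $\nabla^q$ and $G$ are similitudes of ratio $\lambda(r)^q$ for $|.|'_r$,
and $\|\nabla^{ql}-G^l\|'_r\le\eps\lambda(r)^{ql}$ for all $l\in\ZZ$;
\item[iii)] if $\det(Y-G)=\sum_i\chi_iY^{n-i}$, then
$|\chi_i-h_iS^{\alpha qi}|_r\le\delta\lambda(r)^{qi}$;
\item[iv)] $\|H(S,G)\|'_r\le\delta\lambda(r)^{qn}$.
\end{itemize}
Here $h_i=0$ if $\alpha qi\notin\ZZ$. In particular $\alpha qn\in\ZZ$.
\end{lem}

\begin{proof}
Choose $r_0<r_1$ and $r_3>r_2$ in $I$, and let $C$ be a constant of
Proposition~\ref{powers} valid for the four radii $r_0,\dots,r_3$. Let $r$ be one
of them, $s=\lambda(r)$ and $f\in F_r$. For $m\ge1$ we have
\[[\nabla^m,f]=\sum_{j\ge1}\binom mjf^{(j)}\nabla^{m-j},\qquad
\Big|j!\binom mj\Big|\le|m|\,|(j-1)!|,\]
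and $[\nabla^{-m},f]=-\nabla^{-m}[\nabla^m,f]\nabla^{-m}$. The number
$\Gamma=\sup_{j\ge1}|(j-1)!|(rs)^{-j}$ is finite, and
\begin{equation}\label{comm}
\|[\nabla^m,f]\|_r\le C^3\Gamma\,|m|\,|f|_r\,s^m\qquad(m\in\ZZ),
\end{equation}
where $|m|$ is the absolute value in $k$.

Set $|v|'_r=\sup_{l\in\ZZ}s^{-ql}|\nabla^{ql}v|_r$. It satisfies i), and $\nabla^q$ is
a similitude for it. If $C^3\Gamma|q|\le1$, then \eqref{comm} gives
$|fv|'_r\le|f|_r|v|'_r$. Applying this to $f^{-1}$ gives equality, so $|.|'_r$ is an
$F_r$-norm. Define $G$ by $Ge_l=\nabla^qe_l$. Then
$(\nabla^q-G)(\sum f_le_l)=\sum[\nabla^q,f_l]e_l$, so
$\|\nabla^q-G\|'_r\le C^4\Gamma|q|s^q$. We choose $q$ such that $C^4\Gamma|q|\le\eps$
for the four radii. Then ii) holds for each of them.

The eigenvalues of an $F_r$-linear similitude have absolute value equal to its
ratio. So $|\chi_i|_r\le(cr^\alpha)^{qi}$ at the four radii, with equality for $i=n$.
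Write $\chi_i=\sum_m\chi_{i,m}S^m$. The inequalities at $r_0$ and $r_3$ give, for
$r\in\{r_1,r_2\}$,
\[|\chi_{i,m}|r^m\le\lambda(r)^{qi}\cdot
\begin{cases}(r_2/r_3)^{m-\alpha qi}&\text{if }m\ge\alpha qi,\\
(r_0/r_1)^{\alpha qi-m}&\text{if }m\le\alpha qi.\end{cases}\]
For $m\ne\alpha qi$ the last factor is at most some $\delta<1$. This proves iii) with
$h_i=\chi_{i,\alpha qi}$, and the equality for $i=n$ forces $|h_n|=c^{qn}$. Finally
iv) follows from iii) and the Cayley--Hamilton theorem.
\end{proof}

\subsection{The transform over an annulus}

\begin{Theo}\label{local}
Suppose that $\alpha\ne0$ and set $J=\lambda(I)$. Let $V\in\cC(I,\lambda)$ have rank
$n$. Letting $g\in A_J$ act by $g(\nabla)$, and taking $-S$ as connection, makes $V$
an object $\cF(V)$ of $\cC(J,\lambda^{-1})$, of rank $|\alpha|n$. Here $\lambda^{-1}$
is the inverse function. The functor
$\cF:\cC(I,\lambda)\to\cC(J,\lambda^{-1})$ is an equivalence.
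\end{Theo}

\begin{proof}
Let $I'=[r_1,r_2]\subset I$ with $r_1<r_2$, and $J'=\lambda(I')$. By
Lemma~\ref{bij} and Proposition~\ref{powers}, $\nabla^{-1}$ extends by continuity
from $V$ to $V_{I'}$, and $g\mapsto g(\nabla)$ is a bounded action of $A_{J'}$ on the
Banach space $V_{I'}$. Since $[g(\nabla),S]=g'(\nabla)$, the operator $-S$ is a
connection for this action. We apply Lemma~\ref{approx} with $\eps<1/C$, and set
$d=\alpha qn\ne0$. In the first two steps $r\in\{r_1,r_2\}$.

\medskip\noindent\textbf{Finite generation.}
Choose $N$ with $\delta^N\le\eps$. Endow the commutative ring $k[S^{\pm1},Y^{\pm1}]$
with the Gauss norms given by $|S|=r$, $|Y|=\lambda(r)^q$. The two terms of $H^N$ of
extreme degree in $S$ are $Y^{nN}$ and $h_n^NS^{dN}$. They are units and have the
same norm as $H^N$. So division by $H^N$, from above or from below, gives for each
$m\in\ZZ$
\[S^m=U_mH^N+\sum_{0\le j<|d|N}z_{m,j}(Y)S^j,\]
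where both terms on the right have norm at most $r^m$, for both values of $r$. We
substitute $Y=G$ and use iv), then replace $G$ by $\nabla^q$ using ii). This yields
\[\Big\|S^m-\sum_jz_{m,j}(\nabla^q)S^j\Big\|'_r\le\eps r^m .\]
Let $v=\sum_{m,l}v_{m,l}S^me_l\in V_{I'}$. The series
$g_{j,l}=\sum_mv_{m,l}z_{m,j}(T^q)$ converge in $A_{J'}$, and
\[|g_{j,l}|_{\lambda(r)}\le r^{-j}|v|_r,\qquad
\Big|v-\sum_{j,l}g_{j,l}(\nabla)S^je_l\Big|_r\le C\eps|v|_r .\]
As $C\eps<1$, iterating shows that the $S^je_l$ with $0\le j<|d|N$ generate
$V_{I'}$ over $A_{J'}$. Having a connection, this module is free. By the open mapping
theorem, its topology as a free module is the given topology of $V_{I'}$.

\medskip\noindent\textbf{The rank.}
Choose $b\in k$ with $|b|$ strictly between $\lambda(r_1)$ and $\lambda(r_2)$, and
consider the endomorphisms $f=G-b^q$ and $g=\nabla^q-b^q$ of $V_{I'}$. Since
$T^q-b^q$ has $q$ zeros in the annulus, $\dim_k\operatorname{Coker}g=q\rk_{A_{J'}}V_{I'}$.
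The dimension of $\operatorname{Coker}f$ is the number of zeros of
$\det(b^q-G)\in A_{I'}$. By iii), this function has a unique dominant monomial at each
end of $I'$. It has degree $0$ where $\lambda(r)<|b|$, and degree $d$ at the other
end. So there are $|d|=|\alpha|qn$ zeros.

It remains to compare the cokernels. Set $t_r=\max(|b|,\lambda(r))^q$. Give the source
the norm $\max_rt_r|v|'_r$ and the target the norm $\max_r|v|'_r$. Then $f$ is an
isometric embedding and $\|g-f\|\le\eps$. Its image is closed of finite codimension.
Lifting an almost orthogonal basis of the quotient, we find a left inverse $\Pi$ of
$f$ with $\|\Pi\|<1/\eps$. Then $1+(g-f)\Pi$ is invertible and $g=(1+(g-f)\Pi)f$.
Hence the cokernels are isomorphic, and the rank is $|\alpha|n$.

\medskip\noindent\textbf{Gluing.}
Let $I''\subset I'$ be another such interval and $J''=\lambda(I'')$. The map
$A_{J''}\otimes_{A_{J'}}V_{I'}\to V_{I''}$ has dense image. This image is a submodule
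of a finite module over an affinoid algebra, so it is closed. The map is thus
surjective, and bijective because the ranks agree. So the $V_{I'}$ define a vector
bundle on the annulus $|T|\in J$, with global sections $\varprojlim V_{I'}=V$. Hence
$V$ is a differential module $\cF(V)$ over $A_J$, with the same Fr\'echet topology.

\medskip\noindent\textbf{Purity.}
Let $r\in I$ and $s=\lambda(r)$, and take $r_1<r<r_2$. The map
$\pi:V_{I'}\to\cF(V)_s$ is bounded, its image spans $\cF(V)_s$, and it transforms
$-S$ into the connection $\widehat\nabla$. On $V_{I'}$ we have $\|S^m\|\le r_2^m$ and
$\|S^{-m}\|\le r_1^{-m}$ for $m\geq0$. Since $r_2>\omega/s$, Lemma~\ref{growth} shows
that the spectral norms of $\cF(V)_s$ are at most $r_2$. Let $U$ be a pure direct
summand of norm $<r_1$, and $\pi_U$ the corresponding component of $\pi$. Then
$\pi_U(v)=\widehat\nabla^m\pi_U((-S)^{-m}v)$ tends to $0$ with $1/m$. So $\pi_U=0$ and
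$U=0$. Letting $r_1$ and $r_2$ tend to $r$, we see that $\cF(V)_s$ is pure of norm $r$.

\medskip\noindent\textbf{Equivalence.}
In both categories the morphisms are the continuous maps which commute with the
coordinate and the connection, because Laurent polynomials are dense. So $\cF$ is a
functor, and $\cF\circ\cF$ is the pull-back by $S\mapsto-S$. The same holds with the
two categories exchanged, so $\cF$ is an equivalence.
\end{proof}

\begin{rem}
The spectrum of $\nabla$ on $V_{I'}$, in the sense of \cite[Chapter 7]{Ber}, is the
annulus $|T|\in J'$. It is contained in this annulus because $A_{J'}$ acts boundedly.
Conversely, for a point $y$ of the annulus, the nonzero map
$V_{I'}\widehat\otimes_k\mathscr H(y)\to V_{I'}\otimes_{A_{J'}}\mathscr H(y)$ kills the
image of $\nabla\otimes1-1\otimes T(y)$.
\end{rem}

\section{Main result}\label{s5}

\subsection{The transforms over the Robba ring}

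\begin{proof}[Proof of Theorem~\ref{B}]
By the gluing step above, $\cF$ commutes with restriction to smaller annuli. It
therefore induces equivalences between categories of germs. By \eqref{slope}, slope
$\beta$ means norm $\omega r^{-1-\beta}$ over $\cR_1^-$ and $\omega r^{\beta-1}$ over
$\cR_1^+$. Slope $\gamma$ means norm $(s/\omega)^{-1-\gamma}$ over $\cR_\omega^-$ and
$(s/\omega)^{\gamma-1}$ over $\cR_\omega^+$. The condition $r\lambda(r)>\omega$ is
$\beta>0$, and $\alpha\ne0$ excludes only slope $1$ over $\cR_1^+$. Inverting these
monomials gives the table.
\end{proof}

\subsection{The principle of stationary phase}

The next lemma deals with slope $1$ (compare \cite[Lemma 4.1.5]{AM}).

\begin{lem}\label{one}
Let $U$ be a differential module over $\cR_\omega^+$. If $U(a)$ is pure of constant
norm $1$ for every $a\in k^\circ$, then $U=0$.
\end{lem}

\begin{proof}
Choose $J=(\omega,s_0)$ such that $U$ comes from an object of $\cC(J,1)$. For
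$a\in k^\circ$, the spectral norms of $U(a)$ are at most $1$ on $J$, by
Theorem~\ref{field}~c). The sum of their logarithms is convex and vanishes near
$\omega$, so it vanishes on $J$. Thus $U(a)\in\cC(J,1)$ for all $a\in k^\circ$.

Suppose that $U\ne0$. Lemma~\ref{approx}, with $\alpha=0$ and $c=1$, gives $s\in J$, a
monic $H\in k^\circ[Y]$ and a power $q$ of $p$ such that
$\|H(\nabla^q)\|'_s\le\max(\delta,\eps)<1$. But $H(\nabla^q)$ is a product of commuting
operators $\nabla+a$ with $a\in k^\circ$. By Proposition~\ref{powers}, each of them is
invertible on $U_s$, with bounded negative powers. So
$1=H(\nabla^q)^mH(\nabla^q)^{-m}$ tends to $0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Set $N=\cR_\omega^+\otimes_{k[T]}\hM$. Spectral norms at $s$ are at least $\omega/s$.
So the pure components of $N$ of norm $\le1$ (resp.\ $<1$) near $\omega$ are exactly the
solvable ones of slope $\le1$ (resp.\ $<1$). For $a\in k^\circ$, let $\Psi_a$ be the sum
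of the pure components of $N(a)$ of norm $<1$. Then $N_a=\Psi_a(-a)$ is a direct summand
of $N$.

\medskip\noindent\textbf{The decomposition.}
By Theorem~\ref{field}~c), $N_a$ is contained in $\hM_\infty^{\le1}$ and depends only on
the residue class of $a$. Moreover $N_a(a')$ is pure of norm $1$ if $|a-a'|=1$, so
$\Hom(N_{a'},N_a)=0$. We can therefore split off the nonzero $N_a$ one after the other,
and the process stops because the rank decreases. This gives
$\hM_\infty^{\le1}=\bigoplus_aN_a\oplus U$. For each $a\in k^\circ$, the spectral norms of
$\hM_\infty^{\le1}(a)$ are at most $1$, and those which are $<1$ all come from $N_a$. So
$U(a)$ is pure of norm $1$, and $U=0$ by Lemma~\ref{one}.

Let $\beta>1$ and $\gamma=\beta/(\beta-1)$. For $V$ solvable of pure slope $\beta$ over
$\cR_1^+$, formula \eqref{adj} gives, naturally in $V$,
\[\Hom(\cF(M_\infty^\beta),\cF V)=\Hom(M_\infty^\beta,V)=\Hom_W(M,V)
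=\Hom_W(\hM,\cF V)=\Hom(\hM_\infty^\gamma,\cF V).\]
By Theorem~\ref{B}, every solvable module of pure slope $\gamma$ over $\cR_\omega^+$ is
some $\cF V$. Yoneda's lemma gives $\hM_\infty^\gamma\simeq\cF(M_\infty^\beta)$. Hence
$\hM_\infty^{>1}\simeq\cF(M_\infty^{>1})$.

\medskip
Replacing $S$ by $S-a$ replaces $\hM$ by $\hM(a)$. So for the three remaining assertions
we may assume that $a=0$.

\medskip\noindent\textbf{Proof of i).}
Let $\cO$ be the ring of analytic functions on the disk $|S|<1$. Let $E$ be a solvable
module over $\cR_\omega^+$ with slopes $<1$. Its spectral norms are $<1$ on an interval
$(\omega,s_0)$. So for $f\in\cO$ the series $f(-\nabla)$ converges for each norm $|.|_s$
of this interval, and $[T,f(-\nabla)]=f'(-\nabla)$. This makes $E$, naturally, an
$\cO$-module with connection $T$. As in \eqref{adj},
\[\Hom(\Psi_0,E)=\Hom_W(\hM,E)=\Hom_{\cO,\partial}(\cO\otimes_{k[S]}M,E).\]
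By Yoneda's lemma, $\Psi_0$ is determined functorially by $\cO\otimes_{k[S]}M$.

\medskip\noindent\textbf{Proof of ii).}
This is the argument given for $\hM_\infty^{>1}$, with $\cR_1^-$ in place of $\cR_1^+$,
$\beta>0$ and $\gamma=\beta/(1+\beta)$.

\medskip\noindent\textbf{Proof of iii).}
Fix $s>\omega$ close to $\omega$. The rank of $\Psi_0$ is the number of spectral norms of
$\hM$ at $x_{0,s}$ which are $<1$. This is $\partial^-\log\Phi_{\hM}(0,s;0,r)$, hence
$\partial^-\log\Phi_M(0,r;0,s)$ by Theorem~\ref{A}. For $r$ near $1$, the factor
$\max(s,\omega/R_i)$ of \eqref{Phi} equals $\omega/R_i$ if $R_i(0,1;0)<1$, and $s$
otherwise. The formula follows.
\end{proof}

\begin{rem}
In the same way, the second row of Theorem~\ref{B} identifies the solvable part of positive
slopes of $\cR_\omega^-\otimes_{k[T]}\hM$ with the transform of the part of $M_\infty$ with
slopes in $(0,1)$.
\end{rem}

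\section{Computation of radii}

\subsection{Middle convolution}

The middle convolution of N.~Katz \cite{Kat} corresponds, on the Fourier side and outside
$T=0$, to a twist by a power of $T$ (cf.\ \cite{Ari}). The following statement applies to it
when the parameter lies in $\ZZ_p$.

\begin{cor}
Let $M$ and $M'$ be holonomic modules and $\mu\in\ZZ_p$. Suppose that
$\widehat{M'}\simeq(\hM,\partial_T+\mu/T)$ over $k[T^{\pm1}]$. Then at every point $x_{a,r}$
the modules $M$ and $M'$ have the same non-solvable radii, with the same multiplicities.
\end{cor}

\begin{proof}
The series $(1+Z)^{\pm\mu}$ have coefficients in $\ZZ_p$. So the twisting module has norm
$\omega/s$ at $x_{0,s}$, and by Theorem~\ref{field}~c) the twist does not change spectral norms
there. It does not change $\mu_c$ for $c\ne0$ either. By Theorem~\ref{A},
$\Phi_{M'}(a,r;0,s)=Cs^e\Phi_M(a,r;0,s)$ for $rs\ge\omega$, with constants $C$ and $e$. It
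remains to compare the changes of slope in $\log s$ for $s>\omega/r$.
\end{proof}

\subsection{Hypergeometric equations}

For $a\in k$ we set $\kappa(a)=\exp\int_{\ZZ_p}\log|a+z|\,dz$, for the Haar measure of mass
$1$. Thus $\kappa(a)=|a|$ if $|a|>1$, and $\kappa(a)\ge\omega$, with equality exactly when
$a\in\ZZ_p$.

\begin{pro}\label{hyp}
Let $n\ge m$, $n\geq 1$ and $a_i,b_j\in k$. The spectral radii $R_1,\dots,R_n$ at $x_{0,r}$ of
\[P=\prod_{j=1}^n(\theta-b_j)-S\prod_{i=1}^m(\theta-a_i)\]
are determined by the following identity, valid for all $u\ge\omega$:
\[c\prod_{l=1}^n\max\Big(u,\frac{\omega r}{R_l}\Big)
=\max\Big(\prod_{j=1}^n\max(u,\kappa(b_j)),\ r\prod_{i=1}^m\max(u,\kappa(a_i))\Big).\]
Here $c=1$ if $m<n$, and $c=\max(1,r)$ if $m=n$.
\end{pro}

\begin{proof}
By continuity we may take $u>\omega$. Let $(q,t)$ be adapted to $u$ and set
$\Delta=\Delta_{r,t}$. By Proposition~\ref{det}, the left-hand side is $\Delta(P)$.

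The matrix of $\theta-a$ is diagonal, so
$\log\Delta(\theta-a)=\int_{\ZZ_p}\log\max(t,|a+z|)\,dz$. By Proposition~\ref{det},
$\Delta(\theta-a)=\max(u,r\sigma)$ with $\sigma$ independent of $u$. When $u$ tends to
$\omega$, $t$ tends to $0$ by \eqref{ut}. Hence $r\sigma=\kappa(a)$.

Write $P=P_0-SP_1=P_0(1-w)$ with $w\in k(\theta)^*S$. Then $1,w,\dots,w^{q-1}$ is a basis of
$\KK$ over $\KK_q$. In this basis the matrices of $w$ and $1-w$ have entries in the
commutative field $k(w^q)$, with determinants $\pm w^q$ and $1-w^q$. Since
$w^q\in k(\theta)S^q$, we have $|1-w^q|_{r,t}=\max(1,|w^q|_{r,t})$. Therefore
$\Delta(P)=\max(\Delta(P_0),\Delta(SP_1))$, which is the right-hand side.
\end{proof}

For $m=n$ and $r=1$, the smallest radius is the minimum of the $\omega/\kappa(a_i)$ and the
$\omega/\kappa(b_j)$. This contains the known criterion that the Gauss equation is solvable at
$x_{0,1}$ exactly when its parameters are in $\ZZ_p$ (cf.\ \cite[\S5]{Ked16}).

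\begin{exem}\label{airy}
We return to $p=2$ and $M=W/W(\partial-S^3)$. For $4\mid q$, the right multiplication by
$\theta-S^4$ preserves the spaces $\KK_4S^j$, $0\le j<4$, and acts on the $j$-th one as
$\theta-j-S^4$ acts on $\KK_4$. The last step of the previous proof, applied to each of them,
gives
\[\Delta_{r,t}(\theta-S^4)=\prod_{j=0}^3\max(g_j^{1/4},r),\qquad
\log g_j=\int_{\ZZ_2}\log\max(t,|j+4z|)\,dz .\]
When $t$ tends to $0$, the $g_j$ tend to $1/8$, $1$, $1/2$, $1$. So the radius $R$ of $M$ at
$x_{0,r}$ satisfies $\omega r/R=\max(r^4,r^2,2^{-1/4}r,2^{-1})$, and
\[\Phi_M(0,r;0,s)=\max(s,r^3,r,2^{-1/4})\qquad(rs\ge1/2).\]
For $s\le1$ this is $\max(r,1)^2\max(r,s,2^{-1/4})$. By Theorem~\ref{A}, the radii of
$g'''+Tg=0$ at $x_{0,s}$ are $\min(s,2^{-1})$, twice, and $\min(s,2^{-3/4},(2s)^{-1})$. This
agrees with the radii of the three Taylor solutions given in the introduction.
\end{exem}

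\begin{thebibliography}{Ked16}
\small
\bibitem[AM15]{AM} T.~Abe and A.~Marmora, Product formula for $p$-adic epsilon factors,
\emph{J. Inst. Math. Jussieu} 14 (2015); arXiv:1104.1563.
\bibitem[And00]{And} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique I,
\emph{Ann. of Math.} 151 (2000).
\bibitem[Ari08]{Ari} D.~Arinkin, Fourier transform and middle convolution for irregular
$\mathcal D$-modules, arXiv:0808.0699.
\bibitem[Azz21]{Azz} T.~A.~Azzouz, Spectrum of $p$-adic linear differential equations I:
the shape of the spectrum, arXiv:2111.03548.
\bibitem[Ber90]{Ber} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[BE04]{BE} S.~Bloch and H.~Esnault, Local Fourier transforms and rigidity for
$\mathcal D$-modules, \emph{Asian J. Math.} 8 (2004).
\bibitem[Chr11]{Chr} G.~Christol, The radius of convergence function for first order
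differential equations, \emph{Contemp. Math.} 551 (2011).
\bibitem[CD94]{CD} G.~Christol and B.~Dwork, Modules diff\'erentiels sur des couronnes,
\emph{Ann. Inst. Fourier} 44 (1994).
\bibitem[CM00]{CM} G.~Christol and Z.~Mebkhout, Sur le th\'eor\`eme de l'indice des
\'equations diff\'erentielles $p$-adiques III, \emph{Ann. of Math.} 151 (2000).
\bibitem[Cre12]{Cre} R.~Crew, Arithmetic $\mathcal D$-modules on the unit disk,
\emph{Compos. Math.} 148 (2012).
\bibitem[Die43]{Die} J.~Dieudonn\'e, Les d\'eterminants sur un corps non commutatif,
\emph{Bull. Soc. Math. France} 71 (1943).
\bibitem[Gar04]{GL} R.~Garc\'ia L\'opez, Microlocalization and stationary phase,
\emph{Asian J. Math.} 8 (2004); arXiv:math/0307366.
\bibitem[Kat96]{Kat} N.~M.~Katz, \emph{Rigid local systems}, Princeton Univ. Press, 1996.
\bibitem[Ked10]{Ked} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge
Univ. Press, 2010.
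\bibitem[Ked15]{Ked16} K.~S.~Kedlaya, Convergence polygons for connections on
nonarchimedean curves, arXiv:1505.01890.
\bibitem[KO20]{KO} M.~Kontsevich and A.~Odesskii, $p$-Determinants and monodromy of
differential operators, arXiv:2009.12159.
\bibitem[Lau87]{Lau} G.~Laumon, Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil, \emph{Publ. Math. IH\'ES} 65 (1987).
\bibitem[Laz62]{Laz} M.~Lazard, Les z\'eros des fonctions analytiques d'une variable sur
un corps valu\'e complet, \emph{Publ. Math. IH\'ES} 14 (1962).
\bibitem[Mal91]{Mal} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients
polynomiaux}, Birkh\"auser, 1991.
\bibitem[MR05]{MR} S.~Manjra and S.~Remmal, \'Equations diff\'erentielles $p$-adiques et
s\'eries Gevrey arithm\'etiques, arXiv:math/0511317.
\bibitem[NH04]{NH} C.~Noot-Huyghe, Transformation de Fourier des $\mathcal D$-modules
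arithm\'etiques I, in \emph{Geometric aspects of Dwork theory}, de Gruyter, 2004.
\bibitem[Pul13]{Pul13} A.~Pulita, An algorithm computing non-solvable spectral radii of
$p$-adic differential equations, \emph{C. R. Math.} 351 (2013), 167--171.
\bibitem[Pul15]{Pul15} A.~Pulita, The convergence Newton polygon of a $p$-adic
differential equation I: affinoid domains of the Berkovich affine line,
\emph{Acta Math.} 214 (2015).
\bibitem[Ram07]{Ram} L.~Ramero, Hasse--Arf filtrations in $p$-adic analytic geometry,
arXiv:math/0703225.
\bibitem[You92]{You} P.~T.~Young, Radii of convergence and index for $p$-adic differential
operators, \emph{Trans. Amer. Math. Soc.} 333 (1992).
\end{thebibliography}

\end{document}
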